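\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\regsum}{\sideset{}{^{\mathrm{reg}}}\sum}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{The loop axiom for residueless meromorphic differentials\\ and the Ramond sector of their spin refinement}
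\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The strata of residueless meromorphic differentials and their refinement by spin parity form two partial cohomological field theories (CohFTs), related to the KP and BKP hierarchies. We prove the missing loop axiom. The sum over the orders at a non-separating node diverges, but its summand is a polynomial up to finitely many terms, and its zeta-regularized value gives the required pull-back. The residueless strata therefore form a full CohFT. The spin theory becomes a full CohFT after the addition of one vector, represented by simple poles with pairwise opposite residues. As applications, we quantize the DR hierarchies of both theories, and we express the operators of the linear problem of the BKP hierarchy through intersection numbers involving the new vector.
\end{abstract}

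\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Overview}

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be integers with sum $2g-2$. The stratum $\cH_g(\alpha)\subset\mathcal M_{g,n}$ consists of the pointed curves on which $\sum\alpha_ix_i$ is the divisor of a meromorphic differential. Requiring all residues to vanish defines $\cH^{\res}_g(\alpha)$. The closures of these loci in $\Mb_{g,n}$ are described by multi-scale differentials \cite{bcggm,cmz}. Their classes can be computed recursively \cite{sau} and are related to double ramification (DR) cycles \cite{fp,hs,bhpss}. For even $\alpha$ there is a parallel theory in which each component is weighted by the parity of its spin structure \cite{css,won,hps}.

Buryak, Rossi and Zvonkine \cite{brz} discovered that the classes $[\overline\cH{}^{\res}_g(\alpha)]$ form a partial CohFT of infinite rank, and that a reduction of its DR hierarchy is the KP hierarchy. Klompenhouwer and Velstra \cite{kv} obtained a second partial CohFT from the signed classes and found the BKP hierarchy in it. Here \emph{partial} means that the classes factorize at separating nodes. The remaining axiom of a CohFT \cite{km}, the loop axiom, prescribes the pull-back along $\xi\colon\Mb_{g-1,n+2}\to\Mb_{g,n}$. It is the axiom needed to quantize the DR hierarchy.

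At first sight the loop axiom cannot hold for strata. It involves a sum over all orders $(b-1,-b-1)$ at the two branches of the node, and infinitely many terms of this sum are nonzero effective classes. Moreover, a differential on an irreducible nodal curve has nonzero residues at the node, and such poles are excluded from the theory.

We show that these two defects compensate each other. The summand agrees with a polynomial in $b$ for all but finitely many $b$, so the sum has a canonical regularization, and
\[
\xi^*[\overline\cH{}^{\res}_g(\alpha)]=-\regsum_{b\ne0}\,[\overline\cH{}^{\res}_{g-1}(\alpha,b-1,-b-1)].
\]
After multiplication by $(-1)^g$, the residueless strata thus form a full CohFT. This is the first half of our main result (Theorem \ref{thm:main}).

For the spin theory of \cite{kv} the analogous identity is false, already in genus one. The second half of Theorem \ref{thm:main} says that exactly one vector is missing. We call it the \emph{Ramond vector}. To insert it $2m$ times, one takes differentials with $2m$ simple poles, splits these poles into pairs, requires opposite residues in each pair, and weights by the parity of the curve obtained by gluing the pairs. The locus depends on the pairing, but its signed class does not (Proposition \ref{prop:pairing}). The enlarged theory satisfies all the axioms of a CohFT.

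We give two applications. First, the full DR hierarchies of both theories can be quantized (Theorem \ref{thm:quantum}). Second, the field attached to the Ramond vector solves the adjoint linear problem of the BKP hierarchy. The operators $(L^{2\beta-1})_+$ are therefore generating series of intersection numbers, and the first flow of the Ramond vector produces the Nizhnik--Novikov--Veselov equation (Theorem \ref{thm:lax}).

The proof extends the star graph formula \cite{fp,hs,bhpss} and its spin version \cite{hps} to strata with residue conditions, and then uses the polynomiality of DR cycles \cite{pix,spe}. The method of imposing residue conditions one at a time is due to Sauvaget \cite{sau}. The closest earlier work on the pull-back of spin strata to the boundary is that of Wong \cite{won}, who writes it as a sum over level graphs in order to compute the classes recursively. Paired simple poles occur there, and parity in the presence of two simple poles goes back to Boissy \cite{boi}.

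\subsection*{Organization of the paper}

Section \ref{sec:strata} introduces the strata we need, their parity and their boundary divisors. In Section \ref{sec:star} we prove the star graph formula with residue conditions and deduce a polynomiality statement. Section \ref{sec:cohft} contains the main result. In Section \ref{sec:dr} we turn to the DR hierarchies.

\subsection*{Further developments}

The regularized ranks of our two theories are $-1$ and $1$. These are the ranks of the root systems of types $A$ and $D$, evaluated formally at Coxeter number $0$. This agrees with the relation between strata and Witten's $r$-spin class at $r=0$ proposed in \cite[Appendix]{ppz}, and with the description in \cite{lrz} of non-simply-laced theories as invariant sectors of simply-laced ones. Both ideas guided us, although neither enters the proofs.

They suggest that the completed spin theory contains the whole two-component BKP hierarchy. Here we identify the flows of the first component and only the first flow of the second. It would also be interesting to find the spectra of the quantum Hamiltonians.

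\subsection*{Notation and conventions}
\begin{itemize}
\item We work over $\C$. Identities between cycles hold in Chow groups with rational coefficients.
\item The \emph{twist} of a differential at a point is its order plus one. We index everything by twists, so a regular point has twist $1$ and a simple pole has twist $0$.
\item The symbol $\zeta_\Gamma$ denotes the gluing map of a graph $\Gamma$.
\item In Section \ref{sec:dr}, repeated indices $\mu,\nu,\sigma$ are summed over a basis of the phase space.
\end{itemize}

\section{Strata with residue conditions and paired simple poles}\label{sec:strata}

\subsection{Profiles}

\begin{definition}
A \emph{profile} $S$ consists of:
\begin{itemize}
\item[(1)] a finite set of \emph{legs} $i$ with twists $a_i\in\Z$, where the legs with $a_i\le0$ are called \emph{poles};
\item[(2)] a subset of the poles, called \emph{free}, which contains all legs of twist $0$; the other poles are called \emph{residueless};
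\item[(3)] a finite set of \emph{pairs}.
\end{itemize}
The profile is \emph{ordinary} if it has no pairs, and \emph{spin} if all its twists are odd. A profile with $n$ legs is \emph{admissible} in genus $G$ if $\sum a_i=2G-2+n>0$.
\end{definition}

Suppose that $S$ has $n$ legs and $m$ pairs. Let $\Mb_G(S)$ be the stack of stable curves of arithmetic genus $G$ with a marked point $x_i$ for each leg and a distinct oriented \emph{marked node} for each pair. Normalizing the marked nodes gives the \emph{cut curve} and identifies $\Mb_G(S)$ with a disjoint union of products of moduli spaces of stable curves. The component on which the cut curve is connected is $\Mb_{G-m,n+2m}$.

Let $\cH_G(S)\subset\Mb_G(S)$ be the locus of curves $C$ without unmarked nodes whose dualizing sheaf has a rational section $\omega$ with divisor $\sum(a_i-1)x_i$ and with zero residues at the residueless poles. At the two branches of a marked node, $\omega$ has simple poles with opposite residues. If $S$ is spin, a point of $\cH_G(S)$ has the \emph{sign}
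\[
(-1)^{h^0\left(C,\ \mathcal O_C\left(\sum\frac{a_i-1}2x_i\right)\right)}.
\]

We treat two cases in parallel. In the \emph{ordinary case}, profiles are ordinary and $h_G(S)$ is the class of the closure of $\cH_G(S)$. In the \emph{spin case}, profiles are spin and $h_G(S)$ is the class of the closure with each component weighted by its sign. We put $h_G(S)=0$ if $S$ is not admissible. Profiles of neither kind will only appear inside proofs.

\subsection{Parity}

Suppose that every leg has twist odd or zero. For a point of $\cH_G(S)$, let $C^\circ$ be the cut curve and $Y\subset C^\circ$ the set of all simple poles of $\omega$. Let
\[
N=\mathcal O_{C^\circ}\Bigl(\sum_{a_i\text{ odd}}\tfrac{a_i-1}2x_i\Bigr),
\]
with tautological rational section $s$. The rule $s^2\mapsto\omega$ identifies $N^{\otimes2}$ with $\omega_{C^\circ}(Y)$. In particular, each component of $C^\circ$ contains an even number of points of $Y$. It follows that in a spin stratum no marked node is separating.

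Taking residues defines a nondegenerate quadratic form on $W=\bigoplus_{y\in Y}N|_y$. For a Lagrangian subspace $\Lambda\subset W$ put
\[
\sgn(\Lambda)=(-1)^{\dim\{u\in H^0(C^\circ,N)\,:\,u|_Y\in\Lambda\}}.
\]
If the residues of $\omega$ at $y$ and $y'$ are opposite, then $(s(y),s(y'))$ spans one of the two isotropic lines in $N|_y\oplus N|_{y'}$. We call it the \emph{line of $s$}. The sign on a spin stratum is the value of $\sgn$ on the sum of the lines of $s$ over all pairs.

\begin{lemma}\label{lem:sgn}
The function $\sgn$ is locally constant in families. If $Y\neq\emptyset$, it takes opposite values on the two families of Lagrangian subspaces of $W$.
\end{lemma}
\begin{proof}
This is the argument of \cite{mum}. The image of $H^0(N)$ in $W$ is isotropic by the residue theorem. Its dimension is $h^0(N)-h^1(N)=|Y|/2$, so it is Lagrangian. The dimension of its intersection with $\Lambda$ has constant parity in each family, and the two parities differ. Each family contains a sum of isotropic lines for some pairing of $Y$. For such a subspace, $\sgn$ is the parity of a theta characteristic on a nodal curve, which is deformation invariant \cite{cor}.
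\end{proof}

\begin{lemma}\label{lem:four}
Let $y_1,\dots,y_4\in Y$ have residues $r_1,\dots,r_4$, and suppose that the rest of $Y$ is divided into pairs with opposite residues. There is a canonical square root $t$ of $r_2r_4/(r_1r_3)$, continuous in families, with the following properties.
\begin{itemize}
\item[(i)] If $r_1+r_2=r_3+r_4=0$, the sign for the pairing $(y_1y_2)(y_3y_4)$ is $t$.
\item[(ii)] If $r_1+r_4=r_2+r_3=0$, the sign for the pairing $(y_1y_4)(y_2y_3)$ is $-t$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose coordinates $z_j$ on $N|_{y_j}$ in which the quadratic form is $\sum z_j^2$. They are unique up to signs. For $\delta,\delta'\in\{\pm1\}$, let $\Lambda_{\delta,\delta'}$ be the sum of $\{z_2=i\delta z_1,\ z_4=i\delta'z_3\}$ and of the lines of $s$ at the remaining pairs. By Lemma \ref{lem:sgn} we can arrange that $\sgn(\Lambda_{\delta,\delta'})=-\delta\delta'$. This fixes the coordinates up to an even number of sign changes. Hence
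\[
t=\frac{s_2s_4}{s_1s_3},\qquad s_j=z_j(s(y_j)),
\]
is well defined. In case (i), $s|_Y$ lies in some $\Lambda_{\delta,\delta'}$, and $t=-\delta\delta'$. In case (ii), $s|_Y$ lies in the image of some $\Lambda_{\delta,\delta'}$ under the reflection $z_2\leftrightarrow z_4$. Again $t=-\delta\delta'$, but a reflection exchanges the two families.
\end{proof}

\subsection{Boundary divisors}

Consider the moduli stack of projectivized multi-scale differentials of genus $G$ with the legs and residue conditions of $S$ \cite[Section 4.1]{cmz}. Let $\Bb_G(S)$ parametrize its points together with a distinct oriented horizontal node for each pair. Since the boundary has normal crossings, this is a smooth proper stack containing $\cH_G(S)$ as a dense open substack. It comes with a morphism $p\colon\Bb_G(S)\to\Mb_G(S)$. In the spin case the sign extends to $\Bb_G(S)$, and we weight cycles by it.

The boundary consists of the \emph{horizontal divisor}, where one further horizontal node appears, and of the divisors $D_\Gamma$. Here $\Gamma$ is a two-level graph whose only horizontal edges are the marked ones. Each vertical edge $e$ has a twist $\kappa_e>0$ at its upper end and $-\kappa_e$ at its lower end. Put $\ell_\Gamma=\operatorname{lcm}(\kappa_e)$. A \emph{block} of $\Gamma$ is a connected component of one level, with the marked edges included. We use the following facts from \cite{bcggm} and \cite[Sections 3 and 4]{cmz}.
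\begin{itemize}
\item[(B1)] The smoothing parameter of the additional node is a local equation of the horizontal divisor. If $\tau$ is a local equation of $D_\Gamma$ at a general point, the smoothing parameter of $e$ is $\tau^{\ell_\Gamma/\kappa_e}$ up to a unit. The differential on the lower level is scaled by $\tau^{\ell_\Gamma}$ relative to the upper level.
\item[(B2)] A general point of $D_\Gamma$ is given, modulo $\Aut\Gamma$, by a differential up to scale on each level and by one of $\prod\kappa_e/\ell_\Gamma$ classes of prong-matchings. Besides the conditions of $S$, the only constraint is the \emph{global residue condition}: for each upper block without free poles, the residues at the lower ends of its vertical edges have sum zero. Periods are local coordinates on each level.
\end{itemize}
We normalize differentials to have a nonzero limit on the upper level, so that residues become sections of a line bundle on $\Bb_G(S)$. The next lemma is a form of \cite[Proposition 7.6]{sau} and \cite[Proposition 8.3]{cmz}.

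\begin{lemma}\label{lem:res}
Let $\varphi$ be a linear form in the residues at the free poles which is not a multiple of their sum. Then the zero divisor of $\varphi$ is reduced on $\cH_G(S)$ and contains no component of the horizontal divisor. Its multiplicity along $D_\Gamma$ is $\ell_\Gamma$ if $\varphi$ vanishes identically on the upper level, and $0$ otherwise.
\end{lemma}
\begin{proof}
On a connected curve with one level, the residues at the free poles are subject only to the residue theorem and are linear functions of period coordinates. This gives the first assertion.

Take a general curve in $D_\Gamma$. Let $R$ be the space of assignments of residues to its free poles and to the branches of its nodes which are opposite at each node and have sum zero on each irreducible component. The periods of a nearby differential around the poles and vanishing cycles define a point of $R$, and $\varphi$ is a nonzero form on $R$. Let $R^\top\subset R$ consist of the assignments supported on the poles and marked nodes of the upper level. By (B2), the upper residues fill an open subset of $R^\top$ and the lower residues fill an open subset of $R/R^\top$. If $\varphi$ vanishes on $R^\top$, it induces a nonzero form on the quotient, so it vanishes to order exactly $\ell_\Gamma$ by (B1).
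\end{proof}

\begin{lemma}\label{lem:push}
If $\Gamma$ has several upper blocks, then $p$ contracts every component of $D_\Gamma$. Suppose now that $\Gamma$ has one upper block, and that either this block contains a free pole or $S$ has no free poles.
\begin{itemize}
\item[(i)] If $\Gamma$ has several lower blocks, then $p$ contracts every component of $D_\Gamma$.
\item[(ii)] Suppose that $\Gamma$ has one lower block. Let $(G',S')$ and $(G'',S'')$ be the genera and profiles of the two blocks, the lower ends of the vertical edges being free poles. In the ordinary case, and in the spin case with all $\kappa_e$ odd,
\[
\ell_\Gamma\,p_*[D_\Gamma]=\frac{\prod\kappa_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\bigl(h_{G'}(S')\otimes h_{G''}(S'')\bigr).
\]
In the spin case with some $\kappa_e$ even, the signs of the prong-matchings have sum zero and $p_*[D_\Gamma]=0$.
\end{itemize}
\end{lemma}
\begin{proof}
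The differentials on the upper blocks can be rescaled independently without changing the curve. Under the additional hypothesis, the global residue condition is either absent or implied by the residue theorem, so the same holds for the lower blocks. The unsigned formula follows from (B2).

The rule for signs is that of \cite[Proposition 5.3]{css} and \cite[Proposition 1.1]{won}. We recall the reason, since we use it again. The sign at a boundary point is the parity of the limit spin curve \cite{cor}. At a node with $\kappa_e$ odd the square roots on the two branches are not glued, so if all $\kappa_e$ are odd the sign is the product of the signs of the blocks. At a node $uv=q$ with $\kappa_e$ even they are glued, by a factor proportional to $q^{\kappa_e/2}$. Turning the prong-matching at this node by one step multiplies $q$ by $e^{2\pi i/\kappa_e}$. This negates the gluing, and so reverses the sign by Lemma \ref{lem:sgn}.
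\end{proof}

\section{A star graph formula with residue conditions}\label{sec:star}

\subsection{Stars}

\begin{definition}
Let $S$ be admissible in genus $G$, with at least one free pole. A \emph{star} is a connected graph with a central vertex $v_0$ and any number of outer vertices, in which every edge joins $v_0$ to an outer vertex, together with:
\begin{itemize}
\item[(1)] genera $G_v$ with $\sum G_v+h^1(\Gamma)=G$;
\item[(2)] a distribution of the legs and pairs of $S$ among the vertices, with all free poles at $v_0$;
\item[(3)] a positive integer $\kappa_e$ for each edge, which is odd in the spin case.
\end{itemize}
We regard an edge as a leg of twist $\kappa_e$ at its outer end and as a free pole of twist $-\kappa_e$ at $v_0$. The resulting profile $S_v$ must be admissible in genus $G_v$ for every vertex $v$.
\end{definition}

There are finitely many stars. Put
\begin{equation}\label{eq:Z}
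Z_G(S)=\sum_\Gamma\frac{\prod\kappa_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\bigotimes_vh_{G_v}(S_v).
\end{equation}
Let $\sigma$ be a pair, or a leg which is not a free pole. Denote by $T^\sigma_G(S)$ the part of \eqref{eq:Z} coming from the stars with exactly one outer vertex, this vertex carrying $\sigma$. Whenever $\sigma$ lies on an outer vertex of a star, we can merge that vertex with the centre. The vertex is fixed by all automorphisms, so this regroups \eqref{eq:Z} as
\begin{equation}\label{eq:regroup}
Z_G(S)=\sum_{\Gamma\,:\,\sigma\text{ at }v_0}\frac{\prod\kappa_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\Bigl(\bigl(h_{G_{v_0}}+T^\sigma_{G_{v_0}}\bigr)(S_{v_0})\otimes\bigotimes_{v\ne v_0}h_{G_v}(S_v)\Bigr).
\end{equation}

Let $P_G(a)$ denote Pixton's codimension $G$ class for the $1$-twisted DR cycle in the ordinary case, and its spin version from \cite{css} in the spin case. We start from the following known result.

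\begin{theorem}[{\cite{hs,bhpss}; in the spin case \cite{hps}}]\label{thm:known}
Suppose that $S$ has no pairs, that it has at least one pole, and that all its poles are free. Then $Z_G(S)=P_G(a)$.
\end{theorem}

\begin{lemma}\label{lem:poly}
The class $P_G(a)$ is a polynomial in $a$.
\end{lemma}
\begin{proof}
Fix a graph $\Gamma$ and a polynomial $Q$. Let $w$ run over the flows modulo $r$ on $\Gamma$ with integer sources $(A_v)$ of sum zero, with values represented in $\{0,\dots,r-1\}$. Then $r^{-h^1(\Gamma)}\sum_wQ(w)$ is a polynomial in $r$ for large $r$, and its constant term is a polynomial in $(A_v)$ \cite[Theorem 4.1]{spe}. This gives the ordinary case, as in \cite{pix,spe}.

The spin formula involves the same kind of sums over odd weightings modulo $2r$. Orient the edges and write the two weights on an edge as $2u+1$ and $2r-2u-1$, with $0\le u<r$. The conditions at the vertices say that $u$ is a flow modulo $r$ whose sources are integers depending affinely on $a$. The summand is a polynomial in $u$ and $r$, and its terms divisible by $r$ do not contribute to the constant term. So the same theorem applies.
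\end{proof}

\subsection{Two divisor relations}

\begin{proposition}\label{prop:rel}
Suppose that $S$ has at least one free pole.
\begin{itemize}
\item[(a)] Let $i$ be a residueless pole, and let $S^i$ be obtained from $S$ by declaring it free. Then
\[
h_G(S)+T^i_G(S)=-a_i\psi_i\,h_G(S^i).
\]
\item[(b)] In the spin case, let $\pi$ be a pair. Then
\[
h_G(S)+T^\pi_G(S)=0.
\]
\end{itemize}
\end{proposition}
\begin{proof}
(a) On $\Bb_G(S^i)$, divide $\res_{x_i}\omega$ by the leading coefficient of $\omega$ at $x_i$. The quotient is a rational section of the $(-a_i)$-th power of the cotangent line at $x_i$. By (B1), the leading coefficient vanishes only along those $D_\Gamma$ for which $i$ is on the lower level, and there to order $\ell_\Gamma$.

Since $S^i$ has another free pole, Lemma \ref{lem:res} applies to the residue. The divisor of the quotient is therefore the closure of $\cH_G(S)$ plus $\sum\ell_\Gamma D_\Gamma$, summed over the graphs in which $i$ is the only free pole of an upper block. By Lemma \ref{lem:push}, this sum pushes forward to $T^i_G(S)$.

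(b) Both terms vanish on the components of $\Mb_G(S)$ where the node $\pi$ is separating. The union of the other components is $\Mb_{G-1}(S^\pi)$, where $S^\pi$ is obtained by replacing $\pi$ by two free legs $y,y'$ of twist $0$. Let $r,r'$ be the residues at these legs.

At a point of $\cH_{G-1}(S^\pi)$, exactly one of the two isotropic lines in $N|_y\oplus N|_{y'}$ gives $\sgn=1$ when added to the lines of $s$ at the other pairs. This line is the graph of an isomorphism $\phi\colon N|_y\to N|_{y'}$. Define $t$ by $s(y')=t\,\phi(s(y))$. Then $t$ is a continuous square root of $-r'/r$, hence a regular function on the stratum, and
\[
t^2-1=-\frac{r+r'}{r}.
\]
Consider the rational function $f=(t-1)/(t+1)$ on $\Bb_{G-1}(S^\pi)$. Its divisor is the zero divisor of $t^2-1$, with each component weighted by the value $t=\pm1$ on it. In the interior this gives $\cH_G(S)$, on which $t$ equals the sign by construction. By Lemma \ref{lem:res}, the boundary part consists of the $D_\Gamma$ for which $y$ and $y'$ are the only free poles of one upper block, with multiplicity $\ell_\Gamma$. Only the graphs with two blocks survive the push-forward.

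It remains to find $t$ on such a divisor. Approach a general point of it along an arc, and glue $y$ to $y'$ by $\phi$. This gives a family of even spin curves, so the limit is even. In the limit, the graph of $\phi$ is the line of $s$ if $t=1$ and the other isotropic line if $t=-1$. Hence $t$ is the sign of the limit spin curve in which $y$ and $y'$ are glued along the line of $s$. The rule in the proof of Lemma \ref{lem:push} now applies. The contributions cancel if some $\kappa_e$ is even, and otherwise $t$ is the product of the signs of the two blocks. Therefore
\[
0=p_*[\operatorname{div}f]=h_G(S)+T^\pi_G(S).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:star}
Suppose that $S$ has at least one free pole. Then
\[
Z_G(S)=\begin{cases}\displaystyle P_G(a)\prod_{i\ \mathrm{residueless}}(-a_i\psi_i),&\text{if $S$ has no pairs},\\[1ex] 0,&\text{otherwise}.\end{cases}
\]
\end{theorem}
\begin{proof}
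If $S$ has a pair $\pi$, use \eqref{eq:regroup} with $\sigma=\pi$ and apply Proposition \ref{prop:rel}(b) at the centre. If $i$ is a residueless pole, use \eqref{eq:regroup} with $\sigma=i$ and apply Proposition \ref{prop:rel}(a) at the centre. The stars for $S$ with $i$ at the centre are exactly the stars for $S^i$, so $Z_G(S)=-a_i\psi_iZ_G(S^i)$. By induction we reach Theorem \ref{thm:known}.
\end{proof}

\subsection{Polynomiality}

Now let $S$ be a profile with or without free poles, admissible in genus $G+1$. Let $b$ be an integer, odd in the spin case. Add to $S$ two legs $x_+,x_-$ of twists $b,-b$, and declare free those of the two which are poles. The resulting profile $S_b$ is admissible in genus $G$. Define
\[
E_G(S;b)=\begin{cases}T^{x_+}_G(S_b),&b>0,\\ 0,&b=0,\\ T^{x_-}_G(S_b),&b<0.\end{cases}
\]

\begin{proposition}\label{prop:poly}
The class $E_G(S;b)$ vanishes for large $|b|$, and
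\[
F_G(S;b):=h_G(S_b)+E_G(S;b)
\]
is a polynomial in $b$.
\end{proposition}
\begin{proof}
The negative twists at an outer vertex all come from $S$. Admissibility therefore bounds the positive twists at such a vertex independently of $b$, which proves the first claim.

Apply \eqref{eq:regroup} to $S_b$, with $\sigma$ the new leg of positive twist. For $b=0$ use \eqref{eq:Z} directly. In all cases,
\[
Z_G(S_b)=\sum_{\Gamma\,:\,x_\pm\text{ at }v_0}\frac{\prod\kappa_e}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\Bigl(F_{G_{v_0}}\bigl(S_{v_0}\setminus\{x_\pm\};b\bigr)\otimes\bigotimes_{v\ne v_0}h_{G_v}(S_v)\Bigr).
\]
The twists of $x_+$ and $x_-$ have sum zero, so the indexing set, the weights and the outer classes do not depend on $b$. The star without edges contributes $F_G(S;b)$. In every other star the centre has a smaller value of $2G-2+n$, so its contribution is polynomial by induction. The left-hand side is polynomial by Theorem \ref{thm:star} and Lemma \ref{lem:poly}.
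\end{proof}

\section{The cohomological field theories}\label{sec:cohft}

\subsection{The classes}

Let $V$ have the basis $\{e_a:a\in\Z\setminus\{0\}\}$ and the metric $\eta(e_a,e_b)=\delta_{a+b,0}$. The partial CohFT of \cite{brz} is
\[
c_{g,n}(e_{a_1}\otimes\cdots\otimes e_{a_n})=[\overline\cH{}^{\res}_g(a_1-1,\dots,a_n-1)].
\]
This is $h_g(S)$ for the ordinary profile with twists $a_i$ and no free poles.

Let $V^\spin$ have the basis $\{e_a:a\text{ odd}\}\cup\{e_\Ra\}$ and the metric
\[
\eta(e_a,e_b)=\delta_{a+b,0},\qquad\eta(e_a,e_\Ra)=0,\qquad\eta(e_\Ra,e_\Ra)=-1.
\]
Let $S$ be the spin profile with twists $a_1,\dots,a_n$, no free poles and $m$ pairs. We define
\[
c^\spin_{g,n+2m}(e_{a_1}\otimes\cdots\otimes e_{a_n}\otimes e_\Ra^{\otimes2m})=h_{g+m}(S)\big|_{\Mb_{g,n+2m}},
\]
and we set $c^\spin=0$ when $e_\Ra$ occurs an odd number of times. For $m=0$ these are the classes of \cite{kv}. The definition involves a pairing of the $2m$ points labelled by $e_\Ra$.

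\begin{proposition}\label{prop:pairing}
The class $c^\spin_{g,n+2m}$ does not depend on the pairing.
\end{proposition}
\begin{proof}
It is enough to compare $(y_1y_2)(y_3y_4)$ with $(y_1y_4)(y_2y_3)$, keeping the other pairs fixed. Let $S'$ be the profile in which $y_1,\dots,y_4$ are free legs of twist $0$. We work on the part of $\Bb_{g+m-2}(S')$ lying over $\Mb_{g,n+2m}$. Here $r_1+\dots+r_4=0$, so the function $t$ of Lemma \ref{lem:four} satisfies
\begin{equation}\label{eq:tfour}
t^2-1=\frac{(r_1+r_2)(r_1+r_4)}{r_1r_3}.
\end{equation}
By Lemmas \ref{lem:four} and \ref{lem:res}, the interior part of the divisor of $(t-1)/(t+1)$ is the difference of the two signed loci, and the horizontal divisor does not contribute. By Lemma \ref{lem:push}, it remains to show that \eqref{eq:tfour} does not vanish along $D_\Gamma$ when $\Gamma$ has a single upper block.

Let $U$ be the set of $j$ for which $y_j$ is on the upper level. The only relation among the corresponding residues is $\sum_{j\in U}r_j=0$. Also $|U|\ne1$, because a simple pole has nonzero residue. Hence $r_1+r_2$ vanishes identically on the upper level only for $U=\emptyset,\{1,2\},\{3,4\}$, and $r_1+r_4$ only for $U=\emptyset,\{1,4\},\{2,3\}$. If $U=\emptyset$, the numerator and the denominator of \eqref{eq:tfour} both vanish to order $2\ell_\Gamma$. In the other four cases both vanish to order $\ell_\Gamma$. So the quotient does not vanish.
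\end{proof}

\subsection{Regularized traces}

Let $I$ be $\Z\setminus\{0\}$ in the ordinary case and the set of odd integers in the spin case. A function $f$ from $I$ to a vector space is \emph{almost polynomial} if it agrees with a polynomial $F$ outside a finite set. Its \emph{regularized sum} is the value at $z=0$ of the analytic continuation of $\sum_{b\in I}f(b)|b|^{-z}$. The odd part of $F$ cancels, the Riemann zeta function vanishes at negative even integers, and its value at $0$ is $-1/2$. Thus
\begin{equation}\label{eq:reg}
\regsum_{b\in I}f(b)=\sum_{b\in I}\bigl(f(b)-F(b)\bigr)-\begin{cases}F(0)&\text{in the ordinary case},\\0&\text{in the spin case}.\end{cases}
\end{equation}
This operation is linear, commutes with linear maps, and is the usual sum when $f$ has finite support.

Let $\Phi$ be a bilinear map on $V$ or $V^\spin$ for which $b\mapsto\Phi(e_b,e_{-b})$ is almost polynomial. We then say that its trace with respect to $\eta$ \emph{exists}, and put, respectively,
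\[
\Tr\Phi=\regsum_{b\ne0}\Phi(e_b,e_{-b}),\qquad\Tr\Phi=\regsum_{b\text{ odd}}\Phi(e_b,e_{-b})-\Phi(e_\Ra,e_\Ra).
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\Omega_{g,n}$ be $(-1)^gc_{g,n}$ on $V$, or $(-1)^gc^\spin_{g,n}$ on $V^\spin$. Then $\Omega$ is a CohFT with unit $e_1$ and metric $\eta$. That is:
\begin{itemize}
\item[(i)] $\Omega_{g,n}$ is equivariant under permutations of the marked points.
\item[(ii)] $\Omega_{g,n+1}(v\otimes e_1)$ is the pull-back of $\Omega_{g,n}(v)$ under the forgetful map, and $\Omega_{0,3}(\,\cdot\otimes\cdot\otimes e_1)=\eta$.
\item[(iii)] The pull-back of $\Omega_{g,n}(v\otimes w)$ to $\Mb_{g_1,n_1+1}\times\Mb_{g_2,n_2+1}$ is the finite sum
\[
\sum_{\mu,\nu}\eta^{\mu\nu}\,\Omega_{g_1,n_1+1}(v\otimes e_\mu)\otimes\Omega_{g_2,n_2+1}(w\otimes e_\nu).
\]
\item[(iv)] The trace of $\Omega_{g-1,n+2}(v\otimes\cdot\otimes\cdot\,)$ exists and equals $\xi^*\Omega_{g,n}(v)$.
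\end{itemize}
Both theories are homogeneous: $\Omega_{g,n}(\otimes_ie_{\mu_i})$ has codimension $g-1+\sum q_{\mu_i}$, where $q_a=0$ for $a>0$, $q_a=1$ for $a<0$, and $q_\Ra=1/2$.
\end{theorem}

\begin{proof}
A residueless stratum of genus $G$ with $k$ poles has codimension $G-1+k$ \cite{cmz,brz}. Each marked node lowers the dimensions of the stratum and of the ambient space by one. Taking $G=g+m$ gives the codimension.

(i) This is clear in the ordinary case, and it is Proposition \ref{prop:pairing} in the spin case.

(ii) The forgetful map is flat with reduced fibres, so the preimage of the closure of a stratum is the closure of its preimage, with multiplicity one. The sign is unchanged. The three-point values come from the differentials $z^{a-1}dz$ on $\mathbb P^1$. For odd $a$ the sign is $1$. For $a=0$, gluing $0$ to $\infty$ gives a nodal curve of genus one with trivial theta characteristic, so the sign is $-1=\eta(e_\Ra,e_\Ra)$.

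For (iii) and (iv), let $S$ be the profile of the insertions, which has no free poles, and let $G=g+m$. A gluing map with one node is locally the embedding of the divisor on which the smoothing parameter of that node vanishes. The pull-back of $p_*[\Bb_G(S)]$ is therefore a sum over the boundary divisors of $\Bb_G(S)$ with a chosen unmarked oriented node $e$ of the given type. The multiplicities are given by (B1). By Lemma \ref{lem:push}, only two kinds of terms remain:
\begin{itemize}
\item[(H)] the horizontal divisor, with multiplicity one;
\item[(V)] graphs with one upper and one lower block, with weight $\prod_{e'\ne e}\kappa_{e'}/|\Aut(\Gamma,e)|$, where in the spin case all vertical twists are odd.
\end{itemize}

(iii) Suppose first that each side carries an even number of Ramond insertions. This includes the ordinary case. Choose a pairing in which each pair lies on one side. Then $e$ separates the curve even after the pairs are glued. There is no term (H), since the residue at $e$ would vanish. In a term (V), $e$ is the only vertical edge, its twist is determined by the degrees, and the weight is one. The pole at its lower end is residueless by the residue theorem. This is the required product.

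Suppose next that each side carries an odd number of Ramond insertions. Choose a pairing with exactly one pair $(y,y')$ split between the two sides. Counting degrees on one side shows that the twist of $e$ is even, so there is no term (V). In the term (H), the residue theorem forces the residue at the branch of $e$ on the side of $y$ to be opposite to the residue at $y$, and likewise for $y'$. Conversely, two such differentials have a unique relative scale for which their residues at $e$ are opposite. Thus (H) is the product of the two strata in which the branches of $e$ are paired with $y$ and $y'$.

This gives two pairings of the same four simple poles, both with opposite residues. By Lemma \ref{lem:four} their signs are opposite. The sign on (H) is therefore minus the product of the signs of the two sides, which agrees with $\eta^{\Ra\Ra}=-1$. Finally, if the total number of Ramond insertions is odd, both sides of (iii) vanish.

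(iv) Consider a term (V) and cut the edge $e$. This gives a star with one outer vertex for the profile $S_b$ in genus $G-1$, where $b=\pm\kappa_e$ according to the orientation of $e$. The outer vertex carries the new leg of positive twist. This correspondence is bijective and preserves weights. Hence the terms (V) add up to $\sum_bE_{G-1}(S;b)$. Here and below we restrict to the component on which the cut curve is connected.

For $b\ne0$, the only free pole of $S_b$ is automatically residueless. So $h_{G-1}(S_b)$ is the class of the theory with the two additional insertions $e_b,e_{-b}$. By Proposition \ref{prop:poly} it is almost polynomial in $b$, and it differs from the polynomial $F_{G-1}(S;b)$ by $-E_{G-1}(S;b)$.

In the ordinary case, the term (H) is $h_{g-1}(S_0)=F_{g-1}(S;0)$. Formula \eqref{eq:reg} gives
\[
\xi^*c_{g,n}(v)=F_{g-1}(S;0)+\sum_{b\ne0}E_{g-1}(S;b)=-\regsum_{b\ne0}c_{g-1,n+2}(v\otimes e_b\otimes e_{-b}).
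\]
In the spin case, the term (H) is the signed stratum with one more pair. Formula \eqref{eq:reg} gives
\[
\xi^*c^\spin_{g,n}(v)=c^\spin_{g-1,n+2}(v\otimes e_\Ra\otimes e_\Ra)-\regsum_{b\text{ odd}}c^\spin_{g-1,n+2}(v\otimes e_b\otimes e_{-b}).
\]
In both cases the right-hand side is minus the trace. The factor $(-1)^g$ removes this sign and preserves (i)--(iii).
\end{proof}

\begin{corollary}\label{cor:graph}
Let $\Gamma$ be a stable graph with a spanning tree. Place $\Omega$ at the vertices, contract with $\eta^{-1}$ along the edges of the tree, and then take traces along the other edges one at a time. All these traces exist, and the result is $\zeta_\Gamma^*\Omega_{g,n}$. In particular, it depends neither on the tree nor on the order.
\end{corollary}
\begin{proof}
Let $k=h^1(\Gamma)$. By (iii), the contraction along the tree is the pull-back of $\Omega_{g-k,n+2k}$. Now apply (iv) $k$ times.
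\end{proof}

\begin{remark}
For $k\ge2$, Theorem \ref{thm:star} shows that $c_{0,4}(e_{k+1}\otimes e_{1-k}\otimes e_b\otimes e_{-b})$ has degree $\min(k,|b|)-1$. The regularized sum of these numbers is $-k(k-1)-(k-1)=1-k^2$. On the other side of the loop axiom, $\xi^*[\overline\cH_1(k,-k)]$ has degree $24\int\lambda_1[\overline\cH_1(k,-k)]=k^2-1$.
\end{remark}

\begin{remark}
The Ramond vector cannot be omitted. We have $c^\spin_{1,1}(e_1)=-1$, whereas the regularized sum of $c^\spin_{0,3}(e_1\otimes e_b\otimes e_{-b})=1$ over odd $b$ is zero. The partial CohFT of \cite{kv} is the part of our theory fixed by the involution $e_\Ra\mapsto-e_\Ra$.
\end{remark}

\section{The associated DR hierarchies}\label{sec:dr}

In this section $\DR_g$ denotes the untwisted DR cycle.

\subsection{Quantization}

Let $\Omega$ be either theory of Theorem \ref{thm:main}. Following \cite{br16}, introduce variables $p^\mu_k$ with $k\in\Z$ and define, for $d\ge0$,
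\begin{multline*}
\overline G_{\mu,d}=\sum_{2g-1+n>0}\frac1{n!}\sum_{k_1+\dots+k_n=0}\ \sum_{j=0}^g(i\hbar)^{g-j}\e^{2j}\\
\times\left(\int_{\DR_g(0,k_1,\dots,k_n)}\lambda_j\psi_1^d\,\Omega_{g,n+1}(e_\mu\otimes e_{\mu_1}\otimes\cdots\otimes e_{\mu_n})\right)p^{\mu_1}_{k_1}\cdots p^{\mu_n}_{k_n}.
\end{multline*}
At $\hbar=0$ these are the Hamiltonians of the full DR hierarchy of \cite{brz} in the ordinary case. In the spin case, setting $\hbar=0$ and $p^\Ra_k=0$ gives those of \cite{kv}. The normal-ordered product is
\[
f\star f'=\sum_{r\ge0}\frac{(i\hbar)^r}{r!}\sum_{l_1,\dots,l_r>0}\ \prod_{j=1}^rl_j\eta^{\mu_j\nu_j}\ \frac{\partial^rf}{\partial p^{\mu_1}_{l_1}\cdots\partial p^{\mu_r}_{l_r}}\ \frac{\partial^rf'}{\partial p^{\nu_1}_{-l_1}\cdots\partial p^{\nu_r}_{-l_r}}.
\]
For two of our Hamiltonians, the sums over $\mu_j,\nu_j$ are infinite when $r\ge2$. We interpret them separately for each monomial in $\hbar$, $\e$ and the $p^\mu_k$. First we sum over $(\mu_1,\nu_1)$, which is a finite sum, and then we take the remaining traces one at a time.

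\begin{theorem}\label{thm:quantum}
For all $\mu,\nu$ and $d,d'\ge0$, the product $\overline G_{\mu,d}\star\overline G_{\nu,d'}$ exists, and
\[
\overline G_{\mu,d}\star\overline G_{\nu,d'}=\overline G_{\nu,d'}\star\overline G_{\mu,d}.
\]
\end{theorem}
\begin{proof}
With Corollary \ref{cor:graph} in hand, we can follow \cite{br16}. The terms with $r=0$ agree. Fix integers $k_1,\dots,k_n$ with sum zero. On $\Mb_{g,n+2}$, with two distinguished points $x,x'$, define
\[
\Delta_{x,x'}=\sum\frac{l_1\cdots l_r}{r!}\,\zeta_*\Bigl(\DR_{g_1}(0_x,k_J,l_1,\dots,l_r)\otimes\DR_{g_2}(0_{x'},k_{J^c},-l_1,\dots,-l_r)\Bigr).
\]
The sum runs over $r\ge1$, $g_1+g_2+r-1=g$, subsets $J\subset\{1,\dots,n\}$, and positive $l_j$ with $\sum l_j=-\sum_{i\in J}k_i$. It is finite. The map $\zeta$ glues the last $r$ points of the two curves. By \cite[Corollary 2.2]{bssz}, $\Delta_{x,x'}=\Delta_{x',x}$.

Corollary \ref{cor:graph}, applied to the graph with two vertices and $r$ edges, shows that the traces in the product exist and give $\zeta^*\Omega_{g,n+2}$. The total Chern class of the Hodge bundle pulls back to the product of those of the two vertices. So the terms with $r\ge1$ in $\overline G_{\mu,d}\star\overline G_{\nu,d'}$ add up to
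\[
\sum\frac{(i\hbar)^{g+1-j}\e^{2j}}{n!}\left(\int_{\Delta_{x,x'}}\lambda_j\psi_x^d\psi_{x'}^{d'}\,\Omega_{g,n+2}(e_\mu\otimes e_\nu\otimes e_{\mu_1}\otimes\cdots\otimes e_{\mu_n})\right)p^{\mu_1}_{k_1}\cdots p^{\mu_n}_{k_n}.
\]
The opposite product gives the same expression with $\Delta_{x',x}$.
\end{proof}

\subsection{The Ramond field and the BKP hierarchy}

Consider the classical DR hierarchy of $c^\spin$, with fields $u^a$ for odd $a$ and $\rho:=u^\Ra$. Its primary flows are
\[
\partial_\nu u^\mu=\eta^{\mu\sigma}\partial_xP_{\sigma\nu},
\]
where
\begin{multline*}
P_{\sigma\nu}=\sum_{g\ge0,\,n\ge1}\frac{\e^{2g}}{n!}\sum_{k_1,\dots,k_n\ge0}\ \prod_{i=1}^n\partial_x^{k_i}u^{\mu_i}\\
\times\operatorname{Coef}_{b_1^{k_1}\cdots b_n^{k_n}}\int_{\DR_g(-\sum b_i,0,b_1,\dots,b_n)}\lambda_g\,c^\spin_{g,n+2}(e_\sigma\otimes e_\nu\otimes e_{\mu_1}\otimes\cdots\otimes e_{\mu_n}).
\end{multline*}
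These flows commute \cite{bur,br21}. By homogeneity, an integral above vanishes unless the numbers $1-q$ of its $n+2$ insertions have sum $2$. For $\alpha,\beta\ge1$ write $u_\alpha=u^{1-2\alpha}$, and let $t^\beta$ be the time of the flow $\partial_{2\beta-1}$. It follows that the $t^\beta$-flows of the $u_\alpha$ form a closed system, which is the reduced hierarchy of \cite{kv}. It also follows that
\[
\frac{\partial\rho}{\partial t^\beta}=-\partial_x(A_\beta\rho),\qquad A_\beta\rho:=P_{\Ra,2\beta-1},
\]
where $A_\beta$ is a differential operator whose coefficients are differential polynomials in the $u_\alpha$. These coefficients are integrals over signed strata with one zero, two simple poles and any number of residueless poles. The operator $A_\beta$ is self-adjoint, since $A_\beta\rho$ is the variational derivative of a Hamiltonian with respect to $\rho$. Adding up the orders shows that it is homogeneous of degree $2\beta-2$, where $\deg u_\alpha=2\alpha$ and $\deg\partial_x=1$.

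Let $L=\partial_x+\sum_{i\ge1}f_i\partial_x^{-i}$ satisfy $L^\dagger=-\partial_xL\partial_x^{-1}$. The BKP hierarchy \cite{djkm} is
\[
\frac{\partial L}{\partial T_k}=[(L^k)_+,L],\qquad k\text{ odd}.
\]
Put $\e^2=2$. The main theorem of \cite{kv} identifies it with the flows of the $u_\alpha$, through $t^\beta=(2\beta-1)T_{2\beta-1}$ and the invertible homogeneous change of variables
\begin{equation}\label{eq:kv}
P_{1,2\alpha-1}=-\frac{\res L^{2\alpha-1}}{2\alpha-1}.
\end{equation}
In particular $u_1=-f_1$.

\begin{theorem}\label{thm:lax}
Under this identification, for every $\beta\ge1$,
\[
(L^{2\beta-1})_+=-(2\beta-1)\,A_\beta\,\partial_x,\qquad\frac{\partial\rho}{\partial T_{2\beta-1}}=-\bigl((L^{2\beta-1})_+\bigr)^\dagger\rho.
\]
If $y$ is the time of the flow $\partial_\Ra$, then $\rho$ satisfies the asymmetric Nizhnik--Novikov--Veselov equation \cite{niz,nv}
\[
\frac{\partial\rho}{\partial T_3}=\partial_x^3\rho+3\,\partial_x(f_1\rho),\qquad\frac{\partial f_1}{\partial y}=\partial_x\rho.
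\]
\end{theorem}
\begin{proof}
We first compute $A_2$. The differential $(z-1)^2z^{-1}(z-w)^{-2}dz$, with $w\ne0,1$, has zero residue at $w$ only for $w=-1$. The function $(z-1)/(z+1)$ takes different values at $0$ and $\infty$. So the theta characteristic on the glued curve is nontrivial, hence even, and
\[
\int_{\Mb_{0,4}}c^\spin_{0,4}(e_\Ra\otimes e_3\otimes e_\Ra\otimes e_{-1})=1.
\]
Let $\delta_J$ be the divisor of curves with a rational tail carrying the points in $J$. From \cite[Section 3.1]{kv} we take the formula $\lambda_1\DR_1(-b,0,b)=b^2\lambda_1(\delta_{\{1,3\}}+\delta_{\{1,2,3\}})$ and the values
\[
\int_{\Mb_{1,2}}\lambda_1c^\spin_{1,2}(e_3\otimes e_{-1})=\frac18,\qquad\int_{\Mb_{1,1}}\lambda_1c^\spin_{1,1}(e_1)=-\frac1{24}.
\]
Axioms (ii) and (iii) then give
\[
\int_{\DR_1(-b,0,b)}\lambda_1c^\spin_{1,3}(e_\Ra\otimes e_3\otimes e_\Ra)=b^2\Bigl(-\frac18-\frac1{24}\Bigr)=-\frac{b^2}6.
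\]
Hence $A_2=u_1-\frac{\e^2}6\partial_x^2$. For $k=2\beta-1$ put $K_k=-kA_\beta\partial_x$, so that $\partial\rho/\partial T_k=-K_k^\dagger\rho$. We have shown that
\[
K_3=\partial_x^3+3f_1\partial_x=(L^3)_+.
\]

The commutativity of the flows on $\rho$ gives
\[
\frac{\partial K_k}{\partial T_3}-\frac{\partial K_3}{\partial T_k}=[K_3,K_k].
\]
The operator $(L^k)_+$ satisfies the same equation in place of $K_k$. So $D=K_k-(L^k)_+$ is homogeneous of degree $k$ and satisfies
\begin{equation}\label{eq:D}
\frac{\partial D}{\partial T_3}=[K_3,D].
\end{equation}
Let $d\,\partial_x^j$ be the leading term of any nonzero pseudo-differential solution of \eqref{eq:D} which is homogeneous of degree $k$. The coefficient of $\partial_x^{j+2}$ in \eqref{eq:D} gives $\partial_xd=0$. Thus $d$ is a constant and $j=k$. Since $L^k$ is such a solution, $D$ is a constant multiple of $L^k$. But $D$ is a differential operator and $\res L^k\ne0$, so $D=0$.

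Finally, $\partial u_1/\partial y=\partial_xP_{1,\Ra}$. By homogeneity, $P_{1,\Ra}$ only involves the insertions $e_1\otimes e_\Ra\otimes e_\Ra$ together with residueless poles. Their orders can add up to $2g-2$ only if $g=0$ and there are no residueless poles. So $P_{1,\Ra}=-\rho$, which gives $\partial f_1/\partial y=\partial_x\rho$.
\end{proof}

Comparing the leading coefficients in Theorem \ref{thm:lax} gives a closed formula in every genus.

\begin{corollary}
For all $g\ge0$, the class of $\overline\cH_g(-1,2g,-1)$, weighted by the parity of the curve obtained by gluing the two poles, satisfies
\[
\int_{\DR_g(-b,0,b)}\lambda_g\,[\overline\cH_g(-1,2g,-1)]^\spin=-\frac{b^{2g}}{2^g(2g+1)}.
\]
\end{corollary}

\end{document}
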